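\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\eps{{\varepsilon}}
\newcommand\rsc{\rho_{\operatorname{sc}}}
\newcommand\HS{{\operatorname{HS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bulk universality via the mean value property]{The Wigner-Dyson-Mehta conjecture for Hermitian matrices via the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner-Dyson-Mehta conjecture predicts that the correlation functions of a Hermitian Wigner matrix, rescaled at a fixed bulk energy, converge to those of the sine process. Tao and Vu proved this in the vague sense under a finite moment condition. We give a short proof of their theorem. Like Bourgade and Huang, we start from the loop equations. Our main step is to show that they make the expected ratio of characteristic polynomials, multiplied by a Cauchy determinant, into a harmonic function, and that the mean value property then determines this function. The argument needs no Dyson Brownian motion, moment matching, rigidity, or classification of solutions of a differential system. Apart from textbook facts, we quote only the Hanson-Wright inequality and the classical Gaussian case.
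\end{abstract}

\maketitle

\section{Introduction}

\subsection{Correlation functions}

The subject of this paper is the spectrum of a large random matrix, viewed at the scale of the gaps between its eigenvalues. We begin with the statistics used to describe it. Let $M_n$ be a random Hermitian $n\times n$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Fix an energy $-2<u<2$, and let $\rsc(u):=\frac1{2\pi}\sqrt{4-u^2}$ be the semicircular density there. The \emph{normalized $k$-point correlation function} $\rho^{(k)}_{n,u}$ is the measure on $\R^k$ such that
\begin{equation}\label{corr}
\int_{\R^k}F\,d\rho^{(k)}_{n,u}=\E\sum_{a_1,\dots,a_k\text{ distinct}}F\big(n\rsc(u)(\lambda_{a_1}-u),\dots,n\rsc(u)(\lambda_{a_k}-u)\big)
\end{equation}
for all continuous compactly supported $F:\R^k\to\R$. It need not have a density. We say that it converges \emph{vaguely} to the correlation function of the sine process if, for all such $F$,
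\begin{equation}\label{vague}
\lim_{n\to\infty}\int_{\R^k}F\,d\rho^{(k)}_{n,u}=\int_{\R^k}F(t)\det\left(\frac{\sin\pi(t_j-t_l)}{\pi(t_j-t_l)}\right)_{1\le j,l\le k}dt.
\end{equation}

\section{Wigner matrices and the sine kernel}

\begin{definition}[Wigner matrices]
Let $\xi,\tilde\xi$ be real random variables of mean zero and variance one. The \emph{Wigner matrix} with atom distributions $\xi,\tilde\xi$ is the Hermitian matrix $M_n=(h_{jl})$ given by
$$h_{jl}=\frac{\xi_{jl}+i\xi'_{jl}}{\sqrt{2n}}\quad(j<l),\qquad h_{jj}=\frac{\xi_{jj}}{\sqrt n}.$$
Here the $n^2$ real variables on the right are independent. They are copies of $\xi$ off the diagonal and of $\tilde\xi$ on it.
\end{definition}

Gaussian atoms give the Gaussian Unitary Ensemble (GUE). Its correlation functions can be computed with Hermite polynomials, and the following result goes back to Gaudin, Mehta and Dyson; see \cite{Meh,DKMVZ}.

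\begin{theorem}[The Gaussian case]\label{gue}
For the GUE, \eqref{vague} holds for all $k\ge1$ and $-2<u<2$.
\end{theorem}

The Wigner-Dyson-Mehta conjecture says that the choice of atoms does not matter. We prove it in the form established by Tao and Vu \cite{TV2}, whose absolute constant $C_0$ we take to be $100$.

\begin{theorem}[Bulk universality]\label{main}
Let $M_n$ be a Wigner matrix with $\E|\xi|^{100},\E|\tilde\xi|^{100}<\infty$. Then \eqref{vague} holds for all $k\ge1$, all $-2<u<2$, and all continuous compactly supported $F$.
\end{theorem}

\subsection{Prior results}

Johansson \cite{Joh} treated atoms with a Gaussian component of fixed size, by steepest descent in an exact formula for the correlation kernel. Erd\H{o}s, P\'ech\'e, Ram\'{\i}rez, Schlein and Yau \cite{EPRSY} reduced the variance of this component to $n^{-1+\eps}$, and deduced the conjecture for smooth, rapidly decaying atoms. The Four Moment Theorem of Tao and Vu \cite{TV1} reached many discrete atoms, and the two methods were combined in \cite{ERSTVY}. Theorem \ref{main} was obtained in \cite{TV2} by adding the rigidity theorem of Erd\H{o}s, Yau and Yin \cite{EYY}. Erd\H{o}s and Yau \cite{EY} then gave a proof requiring only $4+\eps$ moments. For real symmetric matrices at fixed energy see \cite{BEYY}, and for still fewer moments see \cite{Agg}. Recently Himwich \cite{Him} replaced the Gaussian component by additional Gaussian rows and columns. Each of these proofs of the general result combines a local semicircle law, an analysis of a partly Gaussian model, and a comparison argument.

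Bourgade and Huang \cite{BH} found a more direct route, and theirs is the work closest to ours. They proved that the loop equations characterize the $\mathrm{Sine}_\beta$ process for every rational $\beta>0$. For Wigner matrices these equations follow from the local law by integration by parts, so the difficulty moves to the characterization. To prove it, they show that expected ratios of characteristic polynomials satisfy a holonomic system of Calogero-Moser-Sutherland type, with one equation for each variable. They determine the dimension of its solution space by a Gr\"obner basis argument, construct a basis of solutions with prescribed asymptotics (explicit when $\beta=2$), and identify the relevant solution by its behavior at infinity.

We follow their strategy as far as the equations for ratios, and replace the analysis of the system by a one-page argument. We also prove directly the single crude resolvent bound that is needed, so no local law is quoted. Our argument is specific to the complex Hermitian bulk. It gives no rate of convergence, and we have not tried to lower the exponent $100$.

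\subsection{Ratios of characteristic polynomials}

Throughout, $u$ is fixed and $\|X\|_p:=(\E|X|^p)^{1/p}$. Put
$$\theta:=\pi\rsc(u)=\sqrt{1-u^2/4},\qquad \mu_a:=n\theta(\lambda_a-u).$$
We encode the spectrum by an entire function and its logarithmic derivative:
$$f_n(z):=e^{-u(z-i)/2\theta}\prod_{a=1}^n\frac{\mu_a-z}{\mu_a-i},\qquad
s_n(z):=-\frac{f_n'(z)}{f_n(z)}=\frac u{2\theta}+\sum_{a=1}^n\frac1{\mu_a-z}.$$
Entire functions carry the topology of locally uniform convergence. For $s$ holomorphic on $\C\setminus\R$, write $s[z,w]:=(s(z)-s(w))/(z-w)$, with $s[z,z]:=s'(z)$. For $r\ge0$ and non-real $z,w_1,\dots,w_r$, set
$$\Xi(s;z,w):=(s(z)^2+1)\prod_{l=1}^rs(w_l)+\sum_{l=1}^r\partial_{w_l}s[z,w_l]\prod_{l'\ne l}s(w_{l'}).$$

\begin{definition}\label{adm}
A random entire function $f$, with $s:=-f'/f$, is \emph{admissible} if the following hold.
\begin{itemize}
\item[(i)] Almost surely $f(i)=1$, and for each real $x$ the function $\eta\mapsto|f(x+i\eta)|$ is even, and nondecreasing on $[0,\infty)$.
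\item[(ii)] $\|s(z)-i\|_{2p}\le\sqrt{8p}/\Im z$ for all $\Im z>0$ and all integers $p\ge1$.
\item[(iii)] (Loop equations) $\E\,\Xi(s;z,w)=0$ for all $r\ge0$ and all non-real $z,w_1,\dots,w_r$.
\end{itemize}
\end{definition}

Condition (i) implies that $f$ has only real zeros, since otherwise it would vanish on a segment. It also gives $s(\bar z)=\overline{s(z)}$. Theorem \ref{main} will follow from two results.

\begin{theorem}[Limit points are admissible]\label{limit}
Let $M_n$ be Wigner matrices whose atoms, which may depend on $n$, satisfy $|\xi|,|\tilde\xi|\le2n^{1/40}$ and $\E|\xi|^3+\E|\tilde\xi|^3=O(1)$. Then $s_n(i)$ is bounded in $L^p$ for every $p<\infty$, the sequence $f_n$ is tight, and each of its limits in distribution is admissible.
\end{theorem}

\begin{theorem}[Ratio formula]\label{ratio}
Let $f$ be admissible. Let $x\in\C^k$ and $y\in(\C\setminus\R)^k$, with $x_j\ne y_l$ for all $j,l$, and let $\eps_l$ be the sign of $\Im y_l$. Then
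\begin{equation}\label{formula}
\det\left(\frac1{x_j-y_l}\right)_{1\le j,l\le k}\E\prod_{j=1}^k\frac{f(x_j)}{f(y_j)}=\det\left(\frac{e^{-i\eps_l(x_j-y_l)}}{x_j-y_l}\right)_{1\le j,l\le k}.
\end{equation}
Moreover, all admissible functions have the same law.
\end{theorem}

The idea of the proof is as follows. One signed sum of the loop equations says that the left side of \eqref{formula} is harmonic in $(\Im x,\Re y)$. So is the right side, and by induction on $k$ their difference has no poles. The difference therefore equals its own Gaussian average of any variance $t$. After a shift of contour the exponential factors in this average cancel exactly, and the Cauchy determinant makes it $O(t^{-k/2})$.

Several ingredients come from earlier work. For the sine process and the classical ensembles, formulae of the form \eqref{formula} are known \cite{SF,BOS,CNN}. The passage from loop equations to ratios is taken from \cite{BH}, and the deduction of (ii) from loop equations is due to Bourgade, Mody and Pain \cite{BMP}. Heat equations for ratios of characteristic polynomials under Gaussian perturbations appear in \cite{Guhr,Gre}, and our Gaussian average is related to the contour integrals of \cite{Joh} and the complex Brownian motions of \cite{KT}. Section \ref{limit-sec} uses the Schur complement method of \cite{ESY}, with an induction on scales as in \cite{BK}, and the expansion of \cite{KKP}. Our contribution is the uniqueness argument of Section \ref{liouville}, which needs just one differential equation.

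\section{Proof of Theorem \ref{main}}

We assume Theorems \ref{limit} and \ref{ratio} for now, and truncate the atoms at $T:=n^{1/40}$. The variable $\xi^\flat:=\xi1_{|\xi|\le T}$ has mean $O(T^{-99})$ and variance $1+O(T^{-98})$. Let $\hat\xi$ be $\xi^\flat$ centered and scaled to variance one, so that $|\hat\xi-\xi^\flat|=O(T^{-97})$. Apply these two operations to each of the $n^2$ variables defining $M_n$, and call the resulting matrices $M_n^\flat$ and $\hat M_n$. A hat will mark quantities associated with $\hat M_n$. For large $n$ the matrix $\hat M_n$ satisfies the hypotheses of Theorem \ref{limit}, and in operator norm
\begin{equation}\label{close}
\|M_n^\flat-\hat M_n\|=O(n^{1/2}T^{-97})=o(1/n).
\end{equation}

Let $B$ count the variables that exceed $T$ in absolute value. It is a sum of independent indicators with $\E B=O(n^2T^{-100})=O(n^{-1/2})$. Hence $\P(B=0)\to1$ and $\E e^B=O(1)$. The rank of $M_n-M_n^\flat$ is at most $2B$. By interlacing and \eqref{close}, for fixed $K$ and large $n$,
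\begin{equation}\label{count}
\begin{split}
\#\{a:|\mu_a|\le K\}&\le\#\{a:|\hat\mu_a|\le K+1\}+4B\\
&\le(1+(K+1)^2)\Im\hat s_n(i)+4B.
\end{split}
\end{equation}
The right side is bounded in every $L^p$, by Theorem \ref{limit}.

Fix $k$ and $F$. For an entire function $g$ with $g(i)=1$ and only real zeros $z_a$, listed with multiplicity, put
$$S(g):=\sum_{a_1,\dots,a_k\text{ distinct}}F(z_{a_1}/\pi,\dots,z_{a_k}/\pi).$$
Then \eqref{corr} equals $\E S(f_n)$, and $S$ is continuous by Hurwitz's theorem. By Theorems \ref{limit} and \ref{ratio}, $\hat f_n$ converges in distribution to an admissible $f$, whose law does not depend on the atoms. So $S(\hat f_n)\to S(f)$ in distribution.

On the event $B=0$ we have $\max_a|\mu_a-\hat\mu_a|=o(1)$ by \eqref{close}. Together with \eqref{count} and the uniform continuity of $F$, this shows that $S(f_n)-S(\hat f_n)\to0$ in probability. Also $S(f_n)$ is bounded in $L^2$, by \eqref{count}. Therefore $\E S(f_n)\to\E S(f)$. This limit is the same for all atoms, including Gaussian ones, so Theorem \ref{gue} identifies it as the right side of \eqref{vague}. \qed

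\section{Proof of Theorem \ref{limit}}\label{limit-sec}

In this section $j,k$ are matrix indices. The entries satisfy $|h_{jk}|\le2n^{-19/40}$ and $\E|h_{jk}|^3=O(n^{-3/2})$. An event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-A})$ for every $A$. Write
$$G(\zeta):=(M_n-\zeta)^{-1},\quad m:=\frac1n\tr G,\quad\Gamma:=\max_{j,k}|G_{jk}|,\quad\Gamma_0:=\max_j|G_{jj}|.$$
The identity $GG^*=G^*G=(G-G^*)/(2i\Im\zeta)$ and Cauchy-Schwarz give
\begin{equation}\label{ward}
|G'_{jk}(\zeta)|=|(G^2)_{jk}|\le\Gamma_0/|\Im\zeta|.
\end{equation}
It follows that $\log\Gamma_0$ and $\log\Gamma$ are $1$-Lipschitz for the hyperbolic metric $|d\zeta|/\Im\zeta$ on the upper half-plane.

\subsection{A bound on the resolvent}

We use the Hanson-Wright inequality \cite[Theorem 1.1]{RV} in the following form. If a real random vector $X$ has independent centered coordinates bounded by $K$, and $A$ is a deterministic complex matrix, then
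$$\P\big(|X^TAX-\E X^TAX|>tK^2\|A\|_\HS\big)\le4e^{-ct}\qquad(t\ge1),$$
where $c>0$ is an absolute constant.

\begin{lemma}\label{resolvent}
For each fixed non-real $w$, we have $\Gamma(u+w/(n\theta))=O(n^{1/8})$ with overwhelming probability.
\end{lemma}

\begin{proof}
Consider the points $\zeta=u+iv$ with $v\in\{1,\frac12,\frac14,\dots\}$ and $v\ge n^{-7/8}$. Let $G^{(j)}$ be the resolvent of $M_n$ with row and column $j$ removed, and let $\mathbf h$ be column $j$ without its diagonal entry. Schur's formula reads $1/G_{jj}=h_{jj}-\zeta-\mathbf h^*G^{(j)}\mathbf h$. Interlacing gives $|\tr G-\tr G^{(j)}|=O(1/v)$, so
$$n^{-2}\|G^{(j)}\|_\HS^2=\frac{\Im\tr G^{(j)}}{n^2v}=O\big(n^{-1/8}(1+|m|)\big).$$
Condition on $G^{(j)}$, and apply Hanson-Wright to the real and imaginary parts of $\mathbf h$ with $t=\log^2n$. The conditional mean of $\mathbf h^*G^{(j)}\mathbf h$ is $\frac1n\tr G^{(j)}$, and $\frac1{20}-\frac1{16}<-\frac1{100}$. Thus with overwhelming probability, for all $j$ and all our $v$,
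\begin{equation}\label{schur}
1/G_{jj}=-q+e_j,\qquad q:=\zeta+m,\qquad|e_j|\le n^{-1/100}(1+|m|).
\end{equation}

On this event we show that $\Gamma_0(u+iv)\le2$ for all our $v$, provided $n$ is large. This is trivial for $v=1$. If it holds at $2v$, then $\Gamma_0\le4$ at $v$ by the Lipschitz property, and hence $|m|\le4$. Multiplying \eqref{schur} by $G_{jj}$ and averaging over $j$, we get
$$q^2-\zeta q+1=qm+1=O(n^{-1/100}).$$
For $\zeta$ in the segment $u+i[0,1]$, the polynomial $X^2-\zeta X+1$ has no real root, because $|u|<2$. Call its roots $q_0$ and $1/q_0$, with $\Im q_0>0$. By compactness $\Im(1/q_0)\le-c(u)<0$. Also $|q_0|\ge1$, because $(1-|q_0|^{-2})\Im q_0=\Im\zeta\ge0$. Since $\Im q>0$, we must have $q=q_0+O(n^{-1/100})$. Now \eqref{schur} gives $\Gamma_0\le1+O(n^{-1/100})\le2$, which closes the induction.

The Lipschitz property now gives $\Gamma_0(u+iv)=O(1+n^{-7/8}/v)$ for all $0<v\le1$. Integrating \eqref{ward},
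$$\Gamma(u+i/n)\le1+\int_{1/n}^1\Gamma_0(u+iv)\frac{dv}v=O(n^{1/8}).$$
If $\Im w>0$, then $u+w/(n\theta)$ is at bounded hyperbolic distance from $u+i/n$, and the claim follows. For $\Im w<0$, use $\Gamma(\bar\zeta)=\Gamma(\zeta)$.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{loop}
Fix $r\ge0$ and non-real $z,w_1,\dots,w_r$, and let $Y:=1+\max_l|s_n(w_l)|$ (with $Y:=1$ if $r=0$). Then $\E\,\Xi(s_n;z,w)=O(n^{-1/8}\,\E Y^r)$.
\end{lemma}

\begin{proof}
Let $\zeta:=u+z/(n\theta)$, $G:=G(\zeta)$, $G_l:=G(u+w_l/(n\theta))$ and $\Phi:=\prod_ls_n(w_l)$. These are rational functions of the $n^2$ entries of $M_n$. Writing $\partial_{kj}:=\partial/\partial h_{kj}$, we have
\begin{equation}\label{deriv}
\partial_{kj}G_{ab}=-G_{ak}G_{jb},\qquad\partial_{kj}s_n(w_l)=-\frac{(G_l^2)_{jk}}{n\theta}.
\end{equation}

Fix $j,k$ and put $\psi:=G_{kj}\Phi$. Consider all Hermitian matrices obtained from $M_n$ by replacing $h_{jk}=\overline{h_{kj}}$ with a number of modulus at most $2n^{-19/40}$. Let $W$ be the supremum, over these matrices, of the absolute values of the second derivatives of $\psi$ in $h_{jk},h_{kj}$. Then $W$ is independent of $h_{jk}$. Expand $\psi$ to first order and $\partial_{kj}\psi$ to zeroth order at $h_{jk}=0$. Since $\E h_{jk}=0$, $\E|h_{jk}|^2=1/n$, and $\E h_{jk}^2=0$ for $j\ne k$, we obtain
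\begin{equation}\label{stein}
\E h_{jk}\psi=\frac1n\E\,\partial_{kj}\psi+O(n^{-3/2}\,\E W).
\end{equation}

Suppose that $M_n$ obeys the bound of Lemma \ref{resolvent} at $z,w_1,\dots,w_r$. As $n^{-19/40}n^{1/8}=o(1)$, the resolvent identity shows that all the modified matrices obey it too, with twice the constant. For these matrices, \eqref{ward} and \eqref{deriv} show that the derivatives of order $d=1,2$ are $O(n^{(d+1)/8})$ for $G_{kj}$ and $O(n^{d/8})$ for $s_n(w_l)$. In particular the modification changes $s_n(w_l)$ by $o(1)$. Hence $W=O(n^{3/8}Y^r)$ with overwhelming probability. Since $W=O(n^{O(1)})$ always, $\E W=O(n^{3/8}\,\E Y^r)$, uniformly in $j,k$.

Now sum \eqref{stein} over $j,k$ and divide by $n$. On the left, $\frac1n\sum_{j,k}h_{jk}G_{kj}=1+\zeta m$. On the right, use \eqref{deriv} and
\begin{equation}\label{divided}
\frac{\tr GG_l^2}{(n\theta)^3}=\sum_a\frac1{(\mu_a-z)(\mu_a-w_l)^2}=\partial_{w_l}s_n[z,w_l].
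\end{equation}
The result is
$$\E\Big[(1+\zeta m+m^2)\Phi+\theta^2\sum_l\partial_{w_l}s_n[z,w_l]\prod_{l'\ne l}s_n(w_{l'})\Big]=O(n^{-1/8}\,\E Y^r).$$
Finally $m=\theta s_n(z)-u/2$, so $1+\zeta m+m^2=\theta^2(s_n(z)^2+1)+zm/(n\theta)$. The last term contributes $O(n^{-7/8}\,\E Y^r)$, by Lemma \ref{resolvent}.
\end{proof}

\subsection{Passage to the limit}

Fix an integer $p\ge1$ and a point $z$ with $\eta:=\Im z>0$, and let $Q:=s_n(z)^2+1$. Then $Q^{p-1}\overline Q{}^p$ is a polynomial of degree $4p-2$ in $s_n(z)$ and $s_n(\bar z)$. Apply Lemma \ref{loop} to each of its monomials and add the results. By \eqref{divided}, $|\partial_ws_n[z,w]|\le\Im s_n(z)/\eta^2$ for $w\in\{z,\bar z\}$. Using the product rule and $|s_n(z)|^2\le1+|Q|$, we find
$$\E|Q|^{2p}\le\frac{4p}{\eta^2}\,\E\big[|Q|^{2p-2}(1+|Q|)\big]+o(1)\big(1+\E|Q|^{2p}\big).$$
These moments are finite for each $n$, since $s_n(z)$ is bounded. By H\"older's inequality, $\kappa:=\limsup_n\|Q\|_{2p}$ is finite and satisfies $\kappa^2\le4p\eta^{-2}(1+\kappa)$. As $\Im s_n(z)>0$, we have $|s_n(z)+i|\ge\max(1,|s_n(z)-i|)$, and so $|s_n(z)-i|^2\le\min(|Q|^2,|Q|)$. Therefore
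\begin{equation}\label{moments}
\limsup_{n\to\infty}\|s_n(z)-i\|_{2p}^2\le\min(\kappa^2,\kappa)\le\frac{2\kappa^2}{1+\kappa}\le\frac{8p}{\eta^2}.
\end{equation}
In particular $s_n(w)$ is bounded in every $L^p$, for each non-real $w$.

Apply the inequality $|1+v|\le\exp(\Re v+|v|^2/2)$ with $v=(i-z)/(\mu_a-i)$. Since $\sum_a|\mu_a-i|^{-2}=\Im s_n(i)$, it gives
$$|f_n(z)|\le\exp\big((|z-i|+|z-i|^2)|s_n(i)|\big)\qquad(z\in\C).$$
By Montel's theorem the sequence $f_n$ is tight. Let $f$ be a limit along a subsequence; by Skorokhod's theorem we may assume that the convergence is almost sure. Each $f_n$ satisfies condition (i) of Definition \ref{adm}, hence so does $f$. Thus $s_n\to s$ locally uniformly on $\C\setminus\R$, and (ii) follows from \eqref{moments} by Fatou's lemma. By \eqref{divided}, $|\partial_ws_n[z,w]|\le|s_n(w)|/|\Im z\,\Im w|$. So $\Xi(s_n;z,w)$ is bounded in $L^2$, and Lemma \ref{loop} gives (iii). \qed

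\section{Proof of Theorem \ref{ratio}}

Write $\mathcal C(x,y)$ and $\mathcal D(x,y)$ for the determinants on the left and right of \eqref{formula}, and $R(x,y)$ for the expectation. We fix the signs $\eps_l$ and work in the connected domain
$$\Omega:=\{(x,y)\in\C^k\times\C^k:\ \eps_l\Im y_l>0\text{ for all }l\}.$$
The letter $C$ denotes constants that may depend on $k$ and may change from line to line.

\subsection{Growth}

Suppose that $\|X\|_{2p}\le d\sqrt{8p}$ for all integers $p\ge1$. Expanding $\cosh$ and using $(2p)!\ge p!\,p^p$, we get
\begin{equation}\label{subg}
\E e^{\lambda|X|}\le2\,\E\cosh(\lambda|X|)\le2e^{8\lambda^2d^2}\qquad(\lambda>0).
\end{equation}
By (ii), Cauchy's formula and Minkowski's inequality, this applies to $X=\sup_K|s|$, with some finite $d$, for every compact $K\subset\C\setminus\R$. Integrating $s$ from $\pm i$, where $|f|=1$, we see that $\sup_K|f|$ and $\sup_K|1/f|$ have all moments. By (i), so does the supremum of $|f|$ over any compact subset of $\C$. Hence $R$ is holomorphic on $\Omega$. These bounds also justify each exchange of an expectation with a derivative, integral or series below.

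For $z\in\C$ put $z^*:=\Re z+i\max(1,|\Im z|)$. If $|\Im y_j|\ge1$, then (i) gives
$$\left|\frac{f(x_j)}{f(y_j)}\right|\le\left|\frac{f(x_j^*)}{f(y_j^*)}\right|=\exp\Big(\Im x_j^*-|\Im y_j|+\Re\int_{x_j^*}^{y_j^*}(s(z)-i)\,dz\Big).$$
Integrate along the hyperbolic geodesic, and let $d$ be its length. By (ii) and Minkowski's inequality, the integral satisfies \eqref{subg} with this $d$. Furthermore
$$d^2\le2C\sinh\frac d2=\frac{C|x_j^*-y_j^*|}{\sqrt{\Im x_j^*\,\Im y_j^*}}\le\frac{C|x_j^*-y_j^*|}{\sqrt{|\Im y_j|}}.$$
H\"older's inequality now shows that, when all $|\Im y_j|\ge1$,
\begin{equation}\label{growth}
|R(x,y)|\le C\prod_{j=1}^k\exp\Big(|\Im x_j|-|\Im y_j|+\frac{C|x_j^*-y_j^*|}{\sqrt{|\Im y_j|}}\Big).
\end{equation}

\subsection{The Laplace equation}

Let $\Box:=\sum_j(\partial_{x_j}^2-\partial_{y_j}^2)$. Every term in the expansion of $\mathcal C$ or $\mathcal D$ is a product of functions of $k$ differences $x_j-y_l$, in which each variable occurs once. Hence $\Box\mathcal C=\Box\mathcal D=0$.

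\begin{lemma}\label{harmonic}
We have $\Box(\mathcal CR)=0$ on the open subset of $\Omega$ where the $2k$ coordinates are distinct and $\eps_j\Im x_j>0$ for all $j$.
\end{lemma}

\begin{proof}
Write $(z_1,\dots,z_{2k}):=(x,y)$, with $\sigma_a:=1$ for $a\le k$ and $\sigma_a:=-1$ for $a>k$. Let $\gamma$ be the sum of the oriented segments from $x_j$ to $y_j$, and let $L:=\int_\gamma s$. Then $P:=\prod_af(z_a)^{\sigma_a}$ equals $e^L$, and $R=\E P$. Integrating (iii) over $\gamma$ in each of $w_1,\dots,w_r$ gives
$$\E\big[(s(z)^2+1)L^r\big]=r\,\E\Big[L^{r-1}\sum_b\sigma_bs[z,z_b]\Big].$$
Divide by $r!$ and sum over $r\ge0$. Then put $z=z_a$, multiply by $\sigma_a$, and sum over $a$. Since $\sum_a\sigma_a=0$, we arrive at
\begin{equation}\label{summed}
\E\Big[P\Big(\sum_a\sigma_as(z_a)^2-\sum_{a,b}\sigma_a\sigma_bs[z_a,z_b]\Big)\Big]=0.
\end{equation}

On the other hand $\partial_{z_a}P=-\sigma_as(z_a)P$, so
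$$\Box P=P\sum_a\big(\sigma_as(z_a)^2-s'(z_a)\big).$$
Cauchy's identity $\mathcal C=\pm\prod_{a<b}(z_a-z_b)^{\sigma_a\sigma_b}$ gives
$$2\sum_a\sigma_a\,\partial_{z_a}\mathcal C\,\partial_{z_a}P=-2\mathcal CP\sum_{a\ne b}\frac{\sigma_a\sigma_bs(z_a)}{z_a-z_b}=-\mathcal CP\sum_{a\ne b}\sigma_a\sigma_bs[z_a,z_b].$$
As $\Box\mathcal C=0$, the product rule shows that $\Box(\mathcal CP)$ is $\mathcal C$ times the quantity inside the expectation in \eqref{summed}.
\end{proof}

\subsection{The mean value argument}\label{liouville}

We prove by induction on $k$, for all choices of signs, that
$$U:=\mathcal CR-\mathcal D=\E\det\left(\frac{f(x_j)/f(y_l)}{x_j-y_l}\right)-\det\left(\frac{e^{-i\eps_l(x_j-y_l)}}{x_j-y_l}\right)$$
vanishes. For $k=0$ both determinants equal $1$.

Let $k\ge1$. In both matrices the $(j,l)$ entry has residue $1$ at $x_j=y_l$. At a generic point of this hyperplane, the residue of $U$ is therefore, up to sign, the function $U$ of order $k-1$ in the remaining variables. This is zero by induction. So the holomorphic function $U\prod_{j,l}(x_j-y_l)$ vanishes on all these hyperplanes, and $U$ extends holomorphically to $\Omega$. By Lemma \ref{harmonic} and the identity theorem, $\Box U=0$ throughout $\Omega$.

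Expand both determinants over permutations $\varpi$, and use \eqref{growth} together with $|e^{-i\eps_l(x_j-y_l)}|\le e^{|\Im x_j|-|\Im y_l|}$. When all $|\Im y_j|\ge1$, this gives
\begin{equation}\label{ubound}
|U(x,y)|\le C\sum_\varpi\prod_{j=1}^k\frac{\exp\big(|\Im x_j|-|\Im y_j|+C|x_j^*-y_j^*|/\sqrt{|\Im y_j|}\big)}{|x_j-y_{\varpi(j)}|}.
\end{equation}
Since $U$ is entire in $x$, it equals its average over the unit polydisc centered at $x$. As $1/|z|$ is locally integrable in the plane, we also have $|U(x,y)|\le Ce^{C(|x|+|y|)}$ in the same region. This bound justifies the integrals and the contour shift that follow.

Fix $(x,y)\in\Omega$ with all $|\Im y_j|\ge1$, and from now on let constants depend on this point. The equation $\Box U=0$ says that
$$(\alpha,\beta)\mapsto U(x+i\alpha,y+\beta)$$
is harmonic on $\R^k\times\R^k$. Let $t\ge1$ and $g_t(v):=(2\pi t)^{-1/2}e^{-v^2/2t}$. Apply the mean value property with the radial weight $\prod_jg_t(\alpha_j)g_t(\beta_j)$, and then move each $\beta_j$ to the line $\R+i\eps_jt$:
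\begin{equation}\label{mean}
U(x,y)=\int_{\R^{2k}}U(x+i\alpha,\,y+\beta+it\eps)\prod_{j=1}^kg_t(\alpha_j)\,g_t(\beta_j+i\eps_jt)\,d\alpha\,d\beta.
\end{equation}
We insert \eqref{ubound} into this integral. The first two terms in the exponent contribute at most $Ce^{|\alpha_j|-t}$, and the Gaussians absorb this factor exactly:
$$e^{|\alpha_j|-t}\,g_t(\alpha_j)\,|g_t(\beta_j+i\eps_jt)|=g_t(|\alpha_j|-t)\,g_t(\beta_j).$$
Split the integral according to the signs $\tau_j$ of the $\alpha_j$, and substitute $\alpha_j=\tau_jt+\sqrt t\,a_j$ and $\beta_j=\sqrt t\,b_j$. The arguments of $U$ in \eqref{mean} become
$$X_j=x_j+i\tau_jt+i\sqrt t\,a_j,\qquad Y_j=y_j+i\eps_jt+\sqrt t\,b_j.$$
The map $z\mapsto z^*$ is $1$-Lipschitz and sends both $it$ and $-it$ to $it$. Since $|\Im Y_j|\ge t$, it follows that
$$|X_j^*-Y_j^*|/\sqrt{|\Im Y_j|}\le C+|a_j|+|b_j|.$$
Extend the integrals in $a_j$ to all of $\R$. For each $\tau$ and $\varpi$, the resulting integral factors over the pairs $(a_j,b_{\varpi(j)})$, and we obtain
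$$|U(x,y)|\le C\left(\sup_{c\in\C}\int_{\R^2}\frac{e^{C(|a|+|b|)-(a^2+b^2)/2}}{|c+\sqrt t\,(ia-b)|}\,da\,db\right)^k\le Ct^{-k/2}.$$
The last step holds because the numerator is bounded and integrable, so that its convolution with $1/|z|$ is bounded. Letting $t\to\infty$ gives $U(x,y)=0$. By the identity theorem $U$ vanishes on $\Omega$, which proves \eqref{formula}.

Finally, \eqref{formula} determines $R$ on a dense subset of $\Omega$, hence everywhere. Applying $\partial_{x_1}\cdots\partial_{x_k}$ at $x=y$, we find that it determines $\E\prod_js(y_j)$ for all $k$ and all non-real $y_1,\dots,y_k$. Since $s(\bar z)=\overline{s(z)}$, it determines all joint moments of the real and imaginary parts of $s$ at finitely many points. By \eqref{subg}, these moments determine the joint laws. So all admissible $f$ give the same law for $s$. As $f'=-sf$ and $f(i)=1$, they have the same law themselves. \qed

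\end{document}
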